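\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vk}{\varkappa}
\newcommand{\mn}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Inverse resonance problem]{Inverse resonance problem for Euler--Bernoulli and higher order operators on the half-line}
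\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the eigenvalues and resonances of $\pa^4+2\pa p\pa+q$ on the half-line determine both compactly supported coefficients $p,q\in L^1$, up to at most one explicit alternative. We find exactly when this alternative exists. For Euler--Bernoulli beams with coefficients of bounded variation, the same data determine the rigidity $a$ and the density $b$. The only exception is the duality $(a,b)\mapsto(1/b,1/a)$ for a pinned or sliding end. For operators of any even order $2m\ge4$, we show that the data determine all $m$ coefficients if the highest of them has a jump at the end of the supporting interval. In all three results the eigenvalues and resonances may be replaced by the scalar scattering matrix alone.
\end{abstract}

\maketitle

\begin{quotation}
\begin{center}{\bf Table of Contents}\end{center}
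{\footnotesize
\noindent 1. Introduction and main results\\
2. Properties of the solutions\\
3. The determinant and the scattering matrix\\
4. A Borg--Marchenko type lemma and proof of Theorem \ref{T1}\\
5. Euler--Bernoulli operators and proof of Theorem \ref{T3}\\
6. Higher order operators with a jump and proof of Theorem \ref{T2}
}
\end{quotation}

\section{Introduction and main results}

\subsection{Introduction}
Badanin and Korotyaev \cite{BK17} developed the theory of resonances for the operator
\begin{equation}\label{H4}
H=\pa^4+2\pa p\pa+q,\qquad y(0)=y''(0)=0,
\end{equation}
on $L^2(\R_+)$, where $p,q$ are real, integrable and compactly supported. They also treated the Euler--Bernoulli operator $\frac1b\pa^2a\pa^2$. They estimated the number of resonances and proved that a smooth beam without eigenvalues and resonances is uniform. They also pointed out that the inverse scattering problem for fourth order operators was unsolved.

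The basic question left open is whether the resonances determine the operator. We answer it completely for \eqref{H4} and for beams with coefficients of bounded variation. For higher even orders we answer it on a dense set of coefficients.

\subsection{Schr\"odinger operators}
For a Schr\"odinger operator on the half-line, the eigenvalues and resonances determine a compactly supported potential \cite{K04}, \cite{BKW03}. They give the Jost function by Hadamard factorization, hence the scattering data, and Marchenko's theorem applies.

This argument does not extend to order four. There are two unknown coefficients, while the scattering matrix is still a scalar. It does not record the conversion of a travelling wave into an evanescent one. The Born approximation \cite[Sect.~3]{BK17} involves the Fourier transforms of $p,q$ only through $\int(2k^2p+q)\cos2kx\,dx$, so the problem linearized at $p=q=0$ has an infinite-dimensional kernel. We recover the missing function from a nonlinear identity: its \emph{square} is a quadratic expression in the values of the determinant on the four sheets.

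\subsection{Determinant}
We introduce the data for all even orders at once. Let $n=2m\ge4$ and $\om=e^{2\pi i/n}$, and put
\begin{equation}\label{H}
Hy=(-1)^my^{(2m)}+\sum_{s=0}^{m-1}(-1)^s\big(p_sy^{(s)}\big)^{(s)},
\end{equation}
where the $p_s\in L^1(\R_+)$ are real and vanish for $x>\ga$. The quasi-derivatives are $y^{[s]}=y^{(s)}$ for $s\le m$, and
$$
y^{[m+j]}=\big(y^{[m+j-1]}\big)'+(-1)^jp_{m-j}y^{(m-j)},\qquad j=1,\dots,m,
$$
so that $Hy=(-1)^my^{[n]}$. We impose the self-adjoint boundary conditions
\begin{equation}\label{bc}
y^{[s]}(0)=0,\qquad s\in J,
\end{equation}
where $J\subset\{0,\dots,n-1\}$ contains exactly one number from each pair $\{s,n-1-s\}$. The operator \eqref{H4} corresponds to $m=2$, $p_1=-2p$, $p_0=q$ and $J=\{0,2\}$.

Let $f(x,k)$ be the solution of $Hf=k^nf$ equal to $e^{ik(x-\ga)}$ for $x\ge\ga$. Define the entire functions
\begin{equation}\label{F}
v(k)=\big(f^{[s]}(0,k)\big)_{s\in J},\qquad
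F(k)=\det\big(v(k),v(\om k),\dots,v(\om^{m-1}k)\big).
\end{equation}
For zero coefficients, $F$ becomes
$$
F^0(k)=Ck^\sigma e^{-ik\ga(1+\om+\dots+\om^{m-1})},\qquad C\ne0,\quad\sigma=\sum_{s\in J}s .
$$
The determinant and the scattering matrix are
\begin{equation}\label{DS}
D(k)=\frac{F(k)}{F^0(k)},\qquad S(k)=\frac{D(\om k)}{D(k)}.
\end{equation}
They do not depend on the choice of $\ga$. For the operator \eqref{H4} they coincide with the Fredholm determinant and the scattering matrix of \cite{BK17}, see Lemma \ref{Lfred}. The zeros $k\neq0$ of $D$ in the sector $0\le\arg k\le2\pi/n$ correspond to the eigenvalues $k^n$. The other zeros are the resonances.

Two operators are called \emph{isoresonant} if their determinants have the same zeros in $\C\setminus\{0\}$, counted with multiplicity. Objects related to a second operator carry a tilde. Our first result describes all isoresonant pairs of order four.

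\begin{theorem}\label{T1}
Let $H,\wt H$ be two operators \eqref{H4} with real compactly supported coefficients in $L^1(\R_+)$. Then the following statements are equivalent.

i) $H$ and $\wt H$ are isoresonant.

ii) $S=\wt S$ on some interval of $\R_+$.

iii) Either $(p,q)=(\wt p,\wt q)$, or the differential expressions satisfy
\begin{equation}\label{AA}
H=A^*A,\qquad\wt H=AA^*,\qquad A=\pa^2+\alpha\pa+\beta,
\end{equation}
for some real compactly supported $\alpha\in W^{3,1}(\R_+)$, $\beta\in W^{2,1}(\R_+)$ with $\alpha(0)=0$ and $\alpha\not\equiv0$.

The expression $A$, if it exists, is determined by $H$. Thus at most two operators have given eigenvalues and resonances.

For the boundary conditions $y(0)=y'(0)=0$, each of i), ii) is equivalent to $(p,q)=(\wt p,\wt q)$.
\end{theorem}

\noindent{\bf Remark.} 1) Here $A^*=\pa^2-\alpha\pa+\beta-\alpha'$ is the formal adjoint. The relation $H=A^*A$ means
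$$
2p=2\beta+\alpha'-\alpha^2,\qquad q=\beta''-(\alpha\beta)'+\beta^2 .
$$
The coefficients of $AA^*$ are obtained by replacing $(\alpha,\beta)$ with $(-\alpha,\beta-\alpha')$. In particular $\wt p=p-2\alpha'\ne p$, so the alternative does occur.

2) No eigenvalues, norming constants or bound on the support are given in ii).

\begin{corollary}\label{C1}
The operator \eqref{H4} is determined by its eigenvalues and resonances, and also by $S$, in each of the following cases: $p\notin W^{2,1}(\R_+)$; $H$ has a negative eigenvalue; $D$ has a pole at $k=0$; $p=q=0$.
\end{corollary}

\subsection{Higher order operators}
For $m\ge3$ the values of $D$ on the different sheets no longer give the missing data by an algebraic formula. Nevertheless, the single function $D$ determines all $m$ coefficients under the jump condition which was used for $m=2$ in \cite[Theorem 1.3]{BK17}.

\begin{theorem}\label{T2}
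Let $m\ge2$. Let $H,\wt H$ be two operators \eqref{H}, \eqref{bc} with the same $J$ and with real integrable coefficients supported in $[0,\ga]$. Assume that
\begin{equation}\label{jump}
p_{m-1}\in W^{1,1}(0,\ga),\qquad p_+:=p_{m-1}(\ga-0)\ne0 .
\end{equation}
If $H$ and $\wt H$ are isoresonant, or if $S=\wt S$ on an interval of $\R_+$, then $\wt p_s=p_s$ for all $s=0,\dots,m-1$.
\end{theorem}

\noindent{\bf Remark.} 1) The condition \eqref{jump} is imposed on $H$ only. It holds on a dense subset of $L^1(0,\ga)^m$. By Theorem \ref{T1} it cannot simply be omitted.

2) Suppose that both operators satisfy \eqref{jump}, each with its own $\ga$. Then $S=\wt S$ forces $\ga=\wt\ga$, since $|S(k)|\asymp|k|^{-2}e^{2\ga\Im k}$ on the ray $\arg k=\pi/n$ by \eqref{r00} and Lemma \ref{Las}.

\subsection{Euler--Bernoulli operators}
A \emph{beam} is the equation
\begin{equation}\label{EB}
(au'')''=k^4bu,\qquad x\ge0,
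\end{equation}
where $a,b>0$, the functions $\log a,\log b$ have bounded variation, and $a=b=1$ for $x\ge\ga$. Stepped beams are included. We take $a,b$ right-continuous. At $x=0$ we impose conditions of one of four types:
\begin{align*}
&\text{clamped:}&&u=u'=0; &&\text{hinged:}&&u=au''-\vk u'=0;\\
&\text{free:}&&au''=(au'')'=0; &&\text{sliding:}&&u'=(au'')'+\vk u=0 .
\end{align*}
Here $\vk\in\R$ is a spring constant, and we put $\vk=0$ for the clamped and free types. We define $F,D,S$ by \eqref{F}, \eqref{DS} with $m=2$. Now $v(k)$ consists of the two boundary forms applied to $f(\cdot,k)$, and $F^0$ refers to the same type with $a=b=1$, $\vk=0$.

\begin{theorem}\label{T3}
For two beams with boundary conditions of the same type, the following statements are equivalent.

i) The beams are isoresonant.

ii) $S=\wt S$ on some interval of $\R_+$.

iii) Either $(\wt a,\wt b,\wt\vk)=(a,b,\vk)$, or the type is hinged or sliding, $\vk=\wt\vk=0$ and $(\wt a,\wt b)=(1/b,1/a)$.
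\end{theorem}

\noindent{\bf Remark.} 1) Thus a clamped or free beam is always determined by its eigenvalues and resonances.

2) The beams of \cite{BK17} are hinged, with $\vk=-a'(0)/5$. The Liouville transformation used there changes $f$ only by an exponential factor, so the two definitions of resonances agree.

3) Comparison with the uniform beam shows that there are no eigenvalues and resonances iff $a=b=1$ and $\vk=0$. This was proved in \cite[Theorem 1.5]{BK17} for coefficients with four derivatives. The study of coefficients with one derivative was proposed there as a problem.

\subsection{Historical review}
Inverse resonance problems for second order operators were studied in \cite{K04}, \cite{K05}, \cite{BKW03}, \cite{Z01}. Direct problems for orders three and four were treated in \cite{K16}, \cite{BK17}, \cite{BK19}. Inverse scattering for higher order operators on the line \cite{BDT88}, \cite{I88} uses data on several rays of the $k$-plane. On the half-line there are results which assume the existence of a transformation operator, e.g.\ \cite{Bab89}. Such operators exist only under analyticity requirements on the coefficients, see the discussion in \cite{Bo23}. We do not know of earlier results which determine a general operator of order $n\ge4$ from its resonances.

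Several ingredients of the proofs are known. Reducing a scattering problem with constant coefficients on a half-line to a Weyl function is a familiar step for second order equations \cite{BBW12}. Leibenzon \cite{Le66} and Yurko \cite{Y02} recovered higher order operators from families of Weyl functions. Andersson \cite{A05} proved, under regularity assumptions, that the spectral matrix determines a symmetric equation of even order. For order four see also \cite{Ba74}, \cite{Gl04}, \cite{Bo23}. Lemma \ref{Lbm} is a statement of this kind, and we prove it in the form needed here. We use Yurko's matrix of spectral mappings and a Phragm\'en--Lindel\"of argument in the spirit of \cite{Be01}.

The exchange $A^*A\mapsto AA^*$ is a classical source of isospectral operators and beams \cite{D78}, \cite{Gh05}. Theorems \ref{T1} and \ref{T3} show that it is the only source of isoresonant ones. The positivity of minors used in Section \ref{S5} goes back to the oscillation theory of Gantmacher and Krein, see \cite{Gl04}. Three-term relations between minors are classical, and their use in \cite{KP14} suggested the induction in Section \ref{S6}. The new step in each theorem is the recovery of the full matrix data from one scalar function.

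\section{Properties of the solutions}

\subsection{Standard facts}
We use the following facts about entire functions, see \cite{Lv96}.

(F1) Two entire functions of exponential type with the same zeros in $\C\setminus\{0\}$ differ by a factor $Ck^je^{Bk}$, $j\in\mathbb Z$. If their order is less than one, then $B=0$. An entire quotient of two entire functions of exponential type has exponential type.

(F2) Let a function be analytic and of exponential type in a closed sector of opening less than $\pi$. If it is polynomially bounded on the sides, then it is polynomially bounded in the sector. If it has the same finite limit along both sides, then it has this limit uniformly in the sector. An entire function of order less than $1/2$ which is polynomially bounded on one ray is a polynomial.

(F3) The indicator $\limsup_{\varrho\to\infty}\varrho^{-1}\log|u(\varrho e^{i\theta})|$ of an entire function $u\not\equiv0$ of exponential type is the support function of a compact convex set.

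\subsection{The first order system}
Rows and columns are numbered from $0$, and $e_0,e_1,\dots$ is the standard basis. For $Y=(y^{[s]})_{s=0}^{n-1}$ the equation $Hy=\la y$ reads $Y'=\cA Y$. The matrix $\cA$ has ones on the superdiagonal, the entries $(-1)^{m-1-s}p_s$ at the places $(n-1-s,s)$, and the additional term $(-1)^m\la$ at the place $(n-1,0)$. The bracket
\begin{equation}\label{br}
[Y,Z]=\sum_{s=0}^{n-1}(-1)^sY_sZ_{n-1-s}
\end{equation}
of two solutions does not depend on $x$. Let $\cY(x,\la)$ be the fundamental matrix with $\cY(\ga,\la)=I$. It is entire in $\la=k^n$, and $\cY^{\pm1}=O(e^{C|k|})$.

Let $\cL(\la)\subset\C^n$ be the space of the vectors $Y(\ga)$ for all solutions satisfying the boundary conditions at $0$. It has dimension $m$ and depends analytically on $\la$. The bracket vanishes on it.

For $k\ne0$ put
$$
Y=\cG(k)c,\qquad\cG(k)=\big((i\om^jk)^s\big)_{s,j=0}^{n-1},\qquad\Omega=\diag(\om^j)_{j=0}^{n-1}.
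$$
Then, for $|k|\ge1$,
\begin{equation}\label{sys}
c'=(ik\Omega+Q)c,\qquad
Q_{jl}=\frac{(-1)^{j+l}\om^{-l}}{nik}\,p_{m-1}+O(k^{-3})\sum_s|p_s| .
\end{equation}
The corresponding solution is $y=\sum_jc_j(\ga)f(\cdot,\om^jk)$. Hence
\begin{equation}\label{L}
L(k):=\cG(k)^{-1}\cL(k^n)=\Big\{c\in\C^n:\sum_jc_jv(\om^jk)=0\Big\}.
\end{equation}

\subsection{The reflection matrix}
Write $c=(c^+,c^-)$ with $c^\pm\in\C^m$, and split $Q$ into the blocks $Q^{\pm\pm}$ accordingly. Let
$$
\bS=\{k:0\le\arg k\le\pi/n\},\qquad\Gamma=\{k:\arg k=\pi/n\}.
$$
For $k\in\bS$ the numbers $\eta_j=\Im(\om^jk)$ satisfy
\begin{equation}\label{eta}
0\le\eta_0\le|k|\sin(\pi/n)\le\eta_j,\qquad j=1,\dots,m-1 .
\end{equation}
The boundary conditions read $\sum_j\om^{js}c_j(0)=0$, $s\in J$. The Vandermonde matrix $(\om^{js})_{s\in J,\,0\le j<m}$ is invertible. Thus the conditions take the form $c^+(0)=r^0c^-(0)$ with a constant matrix $r^0$.

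\begin{lemma}\label{Lr}
For large $k\in\bS$ there is a uniformly bounded matrix $r(k)$ such that $L(k)=\{c:c^+=r(k)c^-\}$. Moreover, $D(k)=1+O(k^{-1})$ in $\bS$.
\end{lemma}

\begin{proof}
Consider the Riccati equation in the integral form
\begin{equation}\label{ric}
\begin{aligned}
r_{jl}(x)={}&e^{ik(\om^j+\om^l)x}r^0_{jl}\\
&+\int_0^xe^{ik(\om^j+\om^l)(x-y)}\big(Q^{+-}+Q^{++}r-rQ^{--}-rQ^{-+}r\big)_{jl}\,dy .
\end{aligned}
\end{equation}
By \eqref{eta} the exponentials have modulus at most one, and $\int|Q|=O(k^{-1})$. The contraction principle gives a solution on $[0,\ga]$ with
\begin{equation}\label{ric1}
r_{jl}(x)=e^{ik(\om^j+\om^l)x}r^0_{jl}+O(k^{-1}).
\end{equation}
Let the $m\times m$ matrix $X$ solve
$$
X'=\big(-ik\diag(\om^j)_{j<m}+Q^{--}+Q^{-+}r\big)X,\qquad X(0)=I .
$$
The columns of $\binom{rX}{X}$ solve \eqref{sys} and satisfy the boundary conditions. So we may take $r(k)=r(\ga)$.

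The Wronskian of these $m$ solutions and of $f(\cdot,\om^jk)$, $j<m$, is constant in $x$. Its values at $0$ and at $\ga$ show that $F=C(k)\det X(\ga)$, where $C(k)$ does not depend on the coefficients. Therefore
$$
D=\exp\int_0^\ga\Tr(Q^{--}+Q^{-+}r)\,dx=1+O(k^{-1}).\qedhere
$$
\end{proof}

By (F1) and Lemma \ref{Lr}, for operators \eqref{H} with the same $J$,
\begin{equation}\label{iso}
H,\wt H\ \text{are isoresonant}\quad\Longrightarrow\quad\wt D=D\quad\Longrightarrow\quad\wt S=S .
\end{equation}
Since $S$ is meromorphic, the equality $\wt S=S$ on an interval implies this equality everywhere.

\section{The determinant and the scattering matrix}

\subsection{The Fredholm determinant}
For the operator \eqref{H4}, the determinant in \cite{BK17} is $\det(I+Y_0(k))$. Here $Y_0=V_2R_0V_1$ is trace class, $R_0$ is the free resolvent, and
$$
V_1=(\pa|2p|^{1/2},|q|^{1/2}),\qquad
V_2=\binom{|2p|^{1/2}\operatorname{sign}p\;\pa}{|q|^{1/2}\operatorname{sign}q}.
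$$
The next lemma is a formula of Jost--Pais type, cf.\ \cite{GM03}.

\begin{lemma}\label{Lfred}
For the operator \eqref{H4} we have $\det(I+Y_0)=D$. Consequently, \eqref{DS} agrees with the formula $S(k)=D(ik)/D(k)$ of \cite[Sect.~3]{BK17}.
\end{lemma}

\begin{proof}
Let $0<\arg k<\pi/2$ and $Uy=(y(0),y''(0))^\top$. Let $\mathbf f=(f(\cdot,k),f(\cdot,ik))$, and let $\mathbf e$ be the same row for $p=q=0$. Let $K$ be the Volterra operator with the kernel
$$
\frac{\sin k(x-y)-\sinh k(x-y)}{2k^3},\qquad y>x .
$$
On compactly supported functions we have $R_0=K-\mathbf e(U\mathbf e)^{-1}UK$. The operator $X=V_2KV_1$ differs from $Y_0$ by a finite rank operator, so it is trace class. It is quasinilpotent, so $\det(I+X)=1$. The equation $\mathbf f=\mathbf e-KV_1V_2\mathbf f$ gives $V_2\mathbf f=(I+X)^{-1}V_2\mathbf e$. Hence
$$
\det(I+Y_0)=\det\big(I-(U\mathbf e)^{-1}UKV_1V_2\mathbf f\big)=\frac{\det U\mathbf f}{\det U\mathbf e}=D .\qedhere
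$$
\end{proof}

\subsection{Identities for the minors}
The rest of this section uses only \eqref{L}, the vanishing of the bracket on $\cL$, and $F\not\equiv0$. It therefore applies to beams as well, with $Y=(u,u',au'',(au'')')$.

Indices of the vectors $v(\om^jk)$ and of the coordinates $c_j$ are taken modulo $n$. Put
$$
\mn{j_1,\dots,j_m}(k)=\det\big(v(\om^{j_1}k),\dots,v(\om^{j_m}k)\big),
$$
$$
F_s(k)=F(\om^sk)=\mn{s,\dots,s+m-1}(k),
$$
$$
w_d=(-1)^d\mn{0,\dots,d-1,d+1,\dots,m},\qquad d=0,\dots,m .
$$
Thus $w_0=F_1$ and $w_m=(-1)^mF_0$. Let $w^{(s)}(k)\in\C^n$ have the coordinates $w_d(\om^sk)$ at the places $s+d$, $d=0,\dots,m$, and zeros elsewhere. By Cramer's rule $w^{(s)}(k)\in L(k)$. The first of these coordinates is $F_{s+1}(k)$, so
\begin{equation}\label{span}
L(k)=\operatorname{span}\{w^{(0)}(k),\dots,w^{(m-1)}(k)\}\qquad\text{if }F_1(k)\cdots F_m(k)\ne0 .
\end{equation}
For the operator \eqref{H}, the vector $w^{(0)}$ gives
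\begin{equation}\label{r00}
r_{00}(k)=(-1)^m\frac{F_1(k)}{F_0(k)}=(-1)^m\om^\sigma e^{2ik\ga}S(k).
\end{equation}
Thus $S$ is, up to a constant factor, the reflection coefficient of the travelling wave. Taking zero coefficients, we see that $r^0_{00}\ne0$.

\begin{lemma}\label{Lid}
There are entire functions $N_1,\dots,N_{m-1}$ such that
\begin{gather}
F_2(k)w_{d+1}(k)-w_1(k)w_d(\om k)=(-1)^dF_1(k)N_d(k),\qquad1\le d<m,\label{id1}\\
w_{m-1}(\om k)=(-1)^{m+1}\om^{-1}w_1(k),\label{id2}\\
w_1^2=-\om\,(F_0F_2+F_1N_{m-1}).\label{id3}
\end{gather}
If $m=2$, then
\begin{equation}\label{id4}
w_1(k)^2=i\big(F(ik)F(-ik)-F(k)F(-k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_{j,l}$ be the minor formed by the columns $0,\dots,m+1$ with the columns $j,l$ deleted. The Pl\"ucker relation
$$
\Delta_{0,1}\Delta_{d+1,m+1}-\Delta_{0,d+1}\Delta_{1,m+1}+\Delta_{0,m+1}\Delta_{1,d+1}=0
$$
is \eqref{id1} with $N_d=\Delta_{1,d+1}$.

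Summing a geometric progression, we get
$$
[\cG c,\cG c']=n(ik)^{n-1}\sum_{l=0}^{n-1}\om^{-l}c_{l+m}c'_l .
$$
This vanishes for $c=w^{(0)}$, $c'=w^{(1)}$. Only the terms $l=m$ and $l=m+1$ contribute, so
$$
w_0(k)w_{m-1}(\om k)+\om^{-1}w_1(k)w_m(\om k)=0 .
$$
Division by $F_1$ gives \eqref{id2}. Substituting \eqref{id2} into \eqref{id1} with $d=m-1$, we obtain \eqref{id3}. If $m=2$, then $N_1=\mn{0,3}=-F_3$, which gives \eqref{id4}.
\end{proof}

\subsection{The fourth order case}
For $m=2$ define the matrix
$$
T(\la):(Y_0,Y_1,Y_2,Y_3)\mapsto(Y_2,Y_3,\la Y_0,\la Y_1).
$$
On solutions of $y''''=\la y$ it acts as $y\mapsto y''$. We have $T^2=\la I$ and $T\cG=\cG(ik\Omega)^2$.

\begin{lemma}\label{Ltwo}
Let $m=2$ and $\wt F_1/\wt F_0=F_1/F_0$. The points $\ga,\wt\ga$ may differ. Then either $\wt\cL(\la)=\cL(\la)$ for all $\la$, or $\wt\cL(\la)=T(\la)\cL(\la)$ for all $\la\ne0$.
\end{lemma}

\begin{proof}
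The meromorphic function $g=\wt F/F$ satisfies $g(ik)=g(k)$. Hence $\wt w_0=gw_0$ and $\wt w_2=gw_2$, and \eqref{id4} gives $\wt w_1=\pm gw_1$ with one sign for all $k$.

For the plus sign, $\wt w^{(s)}=gw^{(s)}$. For the minus sign, $\wt w^{(s)}=(-1)^sg\,\Omega^2w^{(s)}$, since $\Omega^2=\diag(1,-1,1,-1)$. By \eqref{span}, the claim holds outside a discrete set of $\la$. It extends by continuity.
\end{proof}

\section{A Borg--Marchenko type lemma and proof of Theorem \ref{T1}}

\subsection{The space $\cL$ determines the operator}

\begin{lemma}\label{Lbm}
Let $H,\wt H$ be operators \eqref{H}, \eqref{bc} with the same $J$ and $\ga$.

i) If $\wt\cL(\la)=\cL(\la)$ for all $\la$, then $\wt p_s=p_s$ for all $s$.

ii) Let $m=2$ and $\wt\cL(\la)=T(\la)\cL(\la)$ for $\la\ne0$. Then the first row of $\wt\cY T\cY^{-1}$ has the form $(\beta(x),\alpha(x),1,0)$, where $\alpha,\beta$ are real and independent of $\la$.
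\end{lemma}

\begin{proof}
Put $\nu=0$, $T_\nu=I$ in case i), and $\nu=2$, $T_\nu=T$ in case ii). The matrix
$$
P(x,\la)=\wt\cY(x,\la)T_\nu(\la)\cY(x,\la)^{-1}
$$
is entire in $\la$, of order at most $1/n$.

\emph{Step 1: asymptotics on a ray.} Let $\chi_j(\theta)=\Re(i\om^je^{i\theta})$. Call $\theta$ \emph{regular} if the numbers $\chi_0,\dots,\chi_{n-1}$ are distinct. They are then nonzero, since $\chi_{j+m}=-\chi_j$. Only finitely many $\theta$ modulo $2\pi$ are not regular.

Let $k\to\infty$ on a regular ray. The system \eqref{sys} has Birkhoff's fundamental matrix $X(x)e^{ik\Omega x}$ with $X=I+O(k^{-1})$ on $[0,\ga]$. It is obtained by iterating the equations
$$
X_{jl}(x)=\delta_{jl}+\int_{x_{jl}}^xe^{ik(\om^j-\om^l)(x-y)}(QX)_{jl}\,dy,
$$
where $x_{jl}=0$ if $\chi_j\le\chi_l$, and $x_{jl}=\ga$ otherwise.

The $m$ indices with $\chi_j<0$ are consecutive modulo $n$, so the Vandermonde matrix $(\om^{js})_{s\in J,\,\chi_j<0}$ is invertible. We can therefore add to each growing column a combination of the decaying ones, with bounded coefficients, so that it satisfies \eqref{bc}. The new fundamental matrix has the form $\Xi(x)e^{ik\Omega x}$. Here $\Xi^{\pm1}=O(1)$ on $[0,\ga]$, and $\Xi(x)\to I$ for each $x>0$. The columns of $\Xi(\ga)$ with $\chi_l>0$ span $L(k)$.

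With $t=\ga-x$ we obtain
\begin{equation}\label{P}
\begin{gathered}
\cG^{-1}P\cG=\wt\Xi(x)\,e^{-ik\Omega t}Me^{ik\Omega t}\,\Xi(x)^{-1},\\
M=\wt\Xi(\ga)^{-1}(ik\Omega)^\nu\,\Xi(\ga)=(ik)^\nu\big(\Omega^\nu+o(1)\big).
\end{gathered}
\end{equation}
The hypothesis of the lemma means that
\begin{equation}\label{M0}
M_{jl}=0\qquad\text{if }\chi_l>0>\chi_j .
\end{equation}

\emph{Step 2: $P$ has zero indicator.} Let $h_t(\theta)$ be the largest of the indicators of the entries of $k\mapsto P(\ga-t,k^n)$. By (F3) it is a support function. It has period $2\pi/n$ in $\theta$. For regular $\theta$, \eqref{P} gives
\begin{equation}\label{ht}
h_t(\theta)=\max_{j,l}\big(a_{jl}(\theta)+t(\chi_l(\theta)-\chi_j(\theta))\big),
\end{equation}
where $a_{jl}=\limsup|k|^{-1}\log|M_{jl}|\in[-\infty,0]$ and $a_{jj}=0$. Thus $h_t\ge0$, $h_0=0$, and $h_t(\theta)$ is convex and nondecreasing in $t$. By continuity these properties hold for all $\theta$. If $h_t$ vanishes at one $\theta$, then periodicity and the convexity of support functions give $h_t\equiv0$.

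Let $t_0$ be the largest $t\in[0,\ga]$ with $h_t\equiv0$, and suppose that $t_0<\ga$. Then $h_t>0$ everywhere for $t>t_0$. The monotone limit
$$
h_*(\theta)=\lim_{t\downarrow t_0}\frac{h_t(\theta)}{t-t_0}
$$
is finite, so it is again a support function. For each regular $\theta$, the function \eqref{ht} is piecewise linear in $t$. Hence $h_*(\theta)=\chi_l(\theta)-\chi_j(\theta)>0$ for some pair $j,l$ with $a_{jl}(\theta)>-\infty$. By \eqref{M0}, these $\chi_j(\theta)$ and $\chi_l(\theta)$ have the same sign.

Let $\theta_0$ be a maximum point of $h_*$. A support function satisfies
$$
h_*(\theta_0)\cos(\theta-\theta_0)\le h_*(\theta)\le h_*(\theta_0).
$$
Choose regular points $\theta_i\to\theta_0$, $\theta_i\ne\theta_0$, with the same pair $j,l$. The last inequalities show that at $\theta_0$ the function $\chi_l-\chi_j$ is positive and has zero derivative. Since $\chi_j^2+(\chi_j')^2=1$ for every $j$, this gives $\chi_l(\theta_0)=-\chi_j(\theta_0)>0$. Then $\chi_l(\theta_i)$ and $\chi_j(\theta_i)$ have opposite signs for large $i$, a contradiction. Hence $h_\ga\equiv0$.

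\emph{Step 3: the first row.} Fix a regular ray and $0<t<\ga$. We have $a_{jl}\le0$ and $a_{jl}+\ga(\chi_l-\chi_j)\le0$. Therefore the off-diagonal entries of $e^{-ik\Omega t}Me^{ik\Omega t}$ decay exponentially. So $\cG^{-1}P\cG=(ik)^\nu(\Omega^\nu+o(1))$, which gives
$$
P_{0j}(x,\la)=\delta_{j\nu}+o(k^{\nu-j})
$$
on this ray. By (F2), $P_{0j}$ is a polynomial in $\la=k^n$. It is constant for $j<\nu$ and equals $\delta_{j\nu}$ for $j\ge\nu$. This extends to all $x\in[0,\ga]$ by continuity. Since $P(x,0)$ is real, ii) is proved.

\emph{Step 4: the coefficients in case i).} We have $P'=\wt\cA P-P\cA$, and $P$ preserves the bracket. Suppose that the rows $0,\dots,d$ of $P$ are those of $I$. This is true for $d=0$. Consider the row $d$ of the differential equation.

If $d<m$, it shows that the row $d+1$ of $P$ is also that of $I$. If $d=n-1-s$ with $1\le s<m$, it shows that the row $d+1$ equals
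$$
e_{d+1}^\top+(-1)^{m-1-s}(p_s-\wt p_s)e_s^\top .
$$
On the other hand, $0=[e_s,e_{s-1}]=[Pe_s,Pe_{s-1}]=\pm P_{d+1,s}$. Thus $\wt p_s=p_s$, and the induction continues. For $d=n-1$ the equation gives $\wt p_0=p_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The implication i) $\Rightarrow$ ii) is \eqref{iso}.

ii) $\Rightarrow$ iii). Choose a common $\ga$. By \eqref{r00} and Lemma \ref{Ltwo}, either $\wt\cL=\cL$ or $\wt\cL=T\cL$. In the first case the coefficients coincide by Lemma \ref{Lbm} i).

Consider the second case. The matrix $P=\wt\cY T\cY^{-1}$ is absolutely continuous in $x$ and equals $T$ for $x\ge\ga$. By Lemma \ref{Lbm} ii), the expression $A=\pa^2+\alpha\pa+\beta$ maps solutions of $Hy=\la y$ to solutions of $\wt Hz=\la z$, and $\alpha=\beta=0$ for $x\ge\ga$.

We first show that the coefficients are regular. For $z=Ay$ we have
$$
z'=y^{[3]}+\alpha y''+(\alpha'+\beta-2p)y'+\beta'y .
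$$
This formula gives the second row of $P$. So $\beta'$ and $\alpha'+\beta-2p$ are absolutely continuous. Differentiating again, we find that the coefficient of $y''$ in the third row is $2\alpha'+\beta-2p$. So $\alpha'$ and $p$ are absolutely continuous too. Thus $\alpha,\beta\in W^{2,1}$ and $p\in W^{1,1}$.

Since $T^2=\la I$, we also have $\cL=T\wt\cL$. This gives an expression $\wt A=\pa^2+\wt\alpha\pa+\wt\beta$ with the same regularity, acting in the opposite direction. Moreover, $\wt AAy=\la y$ for all solutions of $Hy=\la y$. Two monic fourth order equations with integrable coefficients and the same solutions coincide. Hence $H=\wt AA$, and likewise $\wt H=A\wt A$.

The coefficient of $\pa^3$ gives $\wt\alpha=-\alpha$. So $\wt A=A^*+\delta$, where $\delta=\wt\beta-\beta+\alpha'$. The expression $\delta A=H-A^*A$ is formally symmetric, which means $\delta'=\alpha\delta$. Since $\delta=0$ for $x\ge\ga$, we get $\delta\equiv0$. This proves \eqref{AA}, and $\alpha'=\beta-\wt\beta\in W^{2,1}$.

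By $\wt\cL=T\cL$, the map $y\mapsto Ay$ preserves the boundary conditions. For the solution with $Y(0)=e_1$ this gives $\alpha(0)=0$. If $\alpha\equiv0$, then $A^*=A$ and $\wt H=H$. Thus iii) holds.

For the conditions $y(0)=y'(0)=0$, the solution with $Y(0)=e_2$ has $(Ay)(0)=1$. So in this case $\wt\cL=T\cL$ is impossible, and the coefficients coincide.

iii) $\Rightarrow$ i). Assume \eqref{AA}. Then $\wt f=-k^{-2}Af$. Put $\beta_0=\beta(0)$ and $\beta_1=\beta(0)-\alpha'(0)$. From $\alpha(0)=0$ and $A^*Af=\la f$ we get
$$
\wt v(k)=-\frac1{k^2}\begin{pmatrix}\beta_0&1\\ \la-\beta_0\beta_1&-\beta_1\end{pmatrix}v(k).
$$
The matrix has determinant $-\la$ and does not change under $k\mapsto ik$. Hence $\wt F=(-k^{-2})(k^{-2})(-\la)F=F$.

Finally, if $H=A^*A$, then the kernel of $A$ is the two-dimensional space of the solutions of $Hy=0$ which are linear for large $x$. So $H$ determines $A$. \qed

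\medskip

\noindent{\bf Proof of Corollary \ref{C1}.}
Suppose that $H=A^*A$ as in \eqref{AA}. Then $p\in W^{2,1}$. Integration by parts gives $(Hy,y)=\|Ay\|^2$, so there are no negative eigenvalues. The functions $f(\cdot,0)$ and $\pa_kf(\cdot,0)$ belong to the kernel of $A$, so both satisfy $y''(0)=-\beta(0)y(0)$. Hence $v(0)$ and $v'(0)$ are linearly dependent, and $F(k)=O(k^2)$ at zero. Since $\sigma=2$, the function $D$ has no pole. Finally, $p=q=0$ would give $A=\pa^2$, contrary to $\alpha\not\equiv0$. \qed

\section{Euler--Bernoulli operators and proof of Theorem \ref{T3}}\label{S5}

\subsection{Estimates on the negative axis}
The Liouville transformation of a rough beam does not produce integrable $p,q$, so we argue directly. The vector $Y=(u,u',au'',(au'')')$ satisfies
\begin{equation}\label{sysb}
Y'=(Y_1,\ Y_2/a,\ Y_3,\ \la bY_0),
\end{equation}
and the bracket \eqref{br} is conserved. We define $\cY$ and $\cL$ as before. Again $\cY^{\pm1}$ is entire in $\la$ and is $O(e^{C|k|})$.

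Let $\la=-\mu^4$, $\mu>0$, and put
$$
\rho=(b/a)^{1/4},\qquad\tau(x)=\int_0^x\rho,\qquad
G=\diag(1,\mu\rho,\mu^2a\rho^2,\mu^3a\rho^3),\qquad Z=G^{-1}Y .
$$
Let $\cZ(x',x)$ be the matrix which maps $Z(x)$ to $Z(x')$.

\begin{lemma}\label{Lbeam}
The following estimates hold for large $\mu$, uniformly in $x,x'\in[0,\ga]$:
\begin{gather}
\|\cZ(x',x)\|\le Ce^{\mu|\tau(x')-\tau(x)|/\sqrt2},\label{b1}\\
|Z(x)|\le Ce^{-\mu(\tau(\ga)-\tau(x))/\sqrt2}|Z(\ga)|\qquad\text{if }Y(\ga)\in\cL(\la),\label{b2}\\
|F(e^{i\pi/4}\mu)|\asymp\mu^{6-d}e^{\sqrt2\mu\tau(\ga)} .\label{b3}
\end{gather}
Here $d=5,4,2,1$ for the clamped, hinged, sliding and free types respectively.
\end{lemma}

\begin{proof}
First let $a,b$ be step functions. Between the jumps we have $Z'=\mu\rho\cJ Z$, where $\cJ Z=(Z_1,Z_2,Z_3,-Z_0)$. The matrix $\cJ$ is orthogonal, with the eigenvalues $(\pm1\pm i)/\sqrt2$. At a jump, $Z$ is multiplied by a positive diagonal matrix independent of $\mu$. The sum of the norms of the logarithms of these matrices is bounded in terms of the variations of $\log a$ and $\log b$. This gives \eqref{b1}.

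Let $\xi=(\xi_{jl})_{j<l}$ be the exterior product of two solutions $Z$. Between the jumps, with the dot denoting $(\mu\rho)^{-1}\pa$,
$$
\dot\xi_{01}=\dot\xi_{23}=\xi_{02},\quad
\dot\xi_{03}=\dot\xi_{12}=\xi_{13},\quad
\dot\xi_{02}=\xi_{03}+\xi_{12},\quad
\dot\xi_{13}=\xi_{01}+\xi_{23}.
$$
This system and the jumps preserve the nonnegativity of the coordinates as $x$ increases. The functional
$$
\ell(\xi)=\xi_{01}+\xi_{03}+\xi_{12}+\xi_{23}+\sqrt2(\xi_{02}+\xi_{13})
$$
satisfies $\dot\ell=\sqrt2\,\ell$. Therefore
\begin{equation}\label{b4}
\ell(\xi(x))\ge C^{-1}e^{\sqrt2\mu\tau(x)}\ell(\xi(0))\qquad\text{if all }\xi_{jl}(0)\ge0 .
\end{equation}
The constants in \eqref{b1}, \eqref{b4} depend only on the variations. For general $a,b$, take step functions which interpolate them on finer and finer partitions containing $0,x,x'$. The variations do not increase, and the solutions of \eqref{sysb} converge. So \eqref{b1} and \eqref{b4} hold in general.

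Now let $\xi$ correspond to a basis of the solutions which satisfy the boundary conditions, with real values $Y(0)$ independent of $\la$. For the four types, with a suitable orientation,
$$
\xi(0)=C\mu^{-d}\big(\xi^0+O(\mu^{-1})\big),\qquad C>0,
$$
where $\xi^0=e_2\wedge e_3,\ e_1\wedge e_3,\ e_0\wedge e_2,\ e_0\wedge e_1$ respectively. Apply \eqref{b4} to $\xi^0$, and use the square of \eqref{b1} for the remainder and for the upper bound. We get
\begin{equation}\label{b5}
|\xi(x)|\asymp\ell(\xi(x))\asymp\mu^{-d}e^{\sqrt2\mu\tau(x)} .
\end{equation}

Restrict $\cZ(\ga,x)$ to the plane of these solutions. By \eqref{b5}, the product of its two singular values is at least $C^{-1}e^{\sqrt2\mu(\tau(\ga)-\tau(x))}$. The larger one is bounded by \eqref{b1}. The resulting lower bound for the smaller one is \eqref{b2}.

Finally, $F(k)$ is a constant multiple of the Wronskian of $f(\cdot,k)$, $f(\cdot,ik)$ and the two basis solutions. We evaluate it at $\ga$, where $\det G=\mu^6$. For $k=e^{i\pi/4}\mu$, the first two vectors $Z(\ga)$ are the eigenvectors of $\cJ$ with the eigenvalues $(-1\pm i)/\sqrt2$. Exterior multiplication by them is a left eigenvector of the system for $\xi$, with the simple eigenvalue $\sqrt2$. So it is a nonzero multiple of $\ell$, and \eqref{b5} gives \eqref{b3}.
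\end{proof}

The \emph{dual} coefficients are $(a^*,b^*)=(1/b,1/a)$. They have the same $\rho$. If $Y$ solves \eqref{sysb}, then $T(\la)Y$ solves the dual system, and its scaled vector is $\mu^2a\rho^2\cJ^2Z$. Thus \eqref{b1} and \eqref{b2} also hold for the dual coefficients and the plane $T\cL$.

\subsection{Proof of Theorem \ref{T3}}
Assume iii) with dual coefficients. Then $\wt f=-k^{-2}af''$. For both types we get $\wt v=-k^{-2}\left(\begin{smallmatrix}0&1\\ \la&0\end{smallmatrix}\right)v$. Hence $\wt F=F$, and i), ii) follow.

Next we show that each of i), ii) implies
\begin{equation}\label{ratio}
\wt F_1/\wt F_0=F_1/F_0
\end{equation}
for a suitable choice of $\ga,\wt\ga$. In case ii) it is enough to take $\ga=\wt\ga$.

In case i), (F1) gives $\wt F=Ck^je^{Bk}F$. On $\Gamma$ we have $v(ik)=\ol{v(k)}$, so $F$ and $\wt F$ are purely imaginary there. Hence $Bk$ is real on $\Gamma$, that is, $B\in(1-i)\R$. Increasing $\ga$ by $\delta$ multiplies $F$ by $e^{(1-i)k\delta}$. So, by increasing $\ga$ or $\wt\ga$, we can make $B=0$. Then \eqref{b3} gives $j=0$, and \eqref{ratio} follows.

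It remains to derive iii) from \eqref{ratio}. By Lemma \ref{Ltwo}, $\wt\cL=T_\nu\cL$, where $T_\nu=I$ or $T_\nu=T$. Consider the exterior products of the vectors $Y(\ga)$, and of the vectors $\wt Y(\wt\ga)$, for the bases used in Lemma \ref{Lbeam}. They are entire vector functions of $\la$, of order less than one and without zeros. After $T_\nu$ is applied to the first basis, they are proportional. The factor has no zeros or poles in $\C\setminus\{0\}$, so it equals $C\la^j$ by (F1). Now \eqref{b5} gives $\tau(\ga)=\wt\tau(\wt\ga)=:\tau_*$.

If $T_\nu=T$, we replace $(a,b,\cL)$ by $(a^*,b^*,T\cL)$ for the rest of the argument. In both cases we now have two systems \eqref{sysb} with the same plane, and both satisfy \eqref{b1}, \eqref{b2}. For $0\le t\le\tau_*$ define $x(t)$ and $\wt x(t)$ by $\tau(x)=\wt\tau(\wt x)=\tau_*-t$, and put
$$
P(t,\la)=\wt\cY(\wt x(t),\la)\,\cY(x(t),\la)^{-1}.
$$
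For $\la=-\mu^4$ we have $\wt G(\wt x)^{-1}PG(x)=\wt\cZ\cZ^{-1}$, where $\cZ=\cZ(x,\ga)$ and $\wt\cZ=\wt\cZ(\wt x,\wt\ga)$.

Let $\cI$ be the matrix of the bracket \eqref{br}. It is orthogonal, and $\cI^2=-I$. The conservation of the bracket gives $\cZ^{-1}=-a\rho^3\,\cI\cZ^\top\cI$. Let $\Pi$ be the orthogonal projection in $\R^4$ onto the common plane $G(\ga)^{-1}\cL$. The bracket vanishes on this plane, so $\cI=\Pi\cI+\cI\Pi$. Hence
$$
\wt\cZ\cZ^{-1}=-a\rho^3\Big((\wt\cZ\Pi)\,\cI\cZ^\top+\wt\cZ\,\cI(\cZ\Pi)^\top\Big)\cI .
$$
In each term one factor is $O(e^{-\mu t/\sqrt2})$ by \eqref{b2}, and the other is $O(e^{\mu t/\sqrt2})$ by \eqref{b1}. Therefore $P_{jl}=O(\mu^{j-l})$ on the negative axis. By (F2), $P$ is independent of $\la$ and lower triangular. At $\la=0$, both $\cY$ and $\wt\cY$ are upper triangular with unit diagonal. Hence $P=I$.

The entry $(0,1)$ of the identity $\wt\cY(\wt x,0)=\cY(x,0)$ gives $\wt x-\wt\ga=x-\ga$. At $t=\tau_*$ this means $\wt\ga=\ga$. So $\wt x=x$ and $\wt\cY=\cY$. Therefore the two systems have the same coefficients, and their planes at $x=0$ coincide.

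Return to the original notation, and let $\Lambda,\wt\Lambda\subset\C^4$ be the planes given by the boundary conditions. If $T_\nu=I$, we have proved $(\wt a,\wt b,\wt\Lambda)=(a,b,\Lambda)$. Otherwise $(\wt a,\wt b)=(1/b,1/a)$, and $\wt\Lambda=T(\la)\Lambda$ for all $\la\ne0$. The matrix $T$ interchanges the clamped and free planes, so these types are excluded. For the hinged and sliding types, $T(\la)\Lambda$ equals
$$
\operatorname{span}\{e_1,\ \vk e_0+\la e_3\}\qquad\text{and}\qquad\operatorname{span}\{e_0,\ \la e_2-\vk e_1\}
$$
respectively. It is independent of $\la$ only if $\vk=0$, and then $\wt\vk=0$. \qed

\section{Higher order operators with a jump and proof of Theorem \ref{T2}}\label{S6}

Throughout this section $H$ satisfies \eqref{jump}. By \eqref{iso} we may assume that $\wt S=S$. Our aim is to prove that $\wt\cL=\cL$.

Let $k^*=\om\bar k$ be the reflection in $\Gamma$. The coefficients are real, so $v(-\bar k)=\ol{v(k)}$. This gives
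\begin{equation}\label{sym}
v(\om^jk^*)=\ol{v(\om^{m-1-j}k)},\qquad F(k^*)=(-1)^{m(m-1)/2}\,\ol{F(k)} .
\end{equation}
For every $k$, one of the points $k,k^*$ has the form $\om^s\kappa$ with $\kappa\in\bS$.

The function $g=\wt F/F$ satisfies $g(\om k)=g(k)$ and $g(k^*)=\ol{g(k)}$. By Lemma \ref{Lr} it tends to $1$ in $\bS$, and hence in the whole plane. So $g$ is rational. We put $\wh w_d=\wt w_d/g$. Then $\wh w_0=w_0$ and $\wh w_m=w_m$.

\subsection{Asymptotics of the reflection matrix}
Put
$$
z=r^0_{00}k^2e^{2ik\ga},\qquad
\Theta_{jl}=\frac{(-1)^{j+l+m+1}\om^{-l}}{n(\om^j+\om^l)},\qquad0\le j,l<m .
$$
Up to nonzero factors in the rows and columns, $\Theta$ is a Cauchy matrix. So \emph{all its minors are nonzero}.

\begin{lemma}\label{Las}
Let $k\to\infty$ along a sequence in $\bS$.

i) For $j,l\ge1$ we have $k^2r_{jl}\to p_+\Theta_{jl}$, while $k^2r_{0l}$ and $k^2r_{l0}$ are bounded. Moreover, $k^2r_{00}=z(1+O(k^{-1}))+O(1)$.

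ii) If $z$ is bounded, then both $k^2r$ and $k^2\wt r$ have the form $p_+\Theta+ze_0e_0^\top+o(1)$. In particular, both tend to $p_+\Theta$ on $\Gamma$.
\end{lemma}

\begin{proof}
We start with an estimate which holds for all integrable coefficients. Let
$$
\Phi(\zeta)=-i\zeta\int_0^\ga e^{i\zeta(\ga-y)}p_{m-1}(y)\,dy .
$$
In \eqref{ric} at $x=\ga$, we evaluate the term $Q^{+-}$ by \eqref{sys} and obtain
\begin{equation}\label{as1}
k^2r_{jl}=k^2e^{ik(\om^j+\om^l)\ga}r^0_{jl}+\Theta_{jl}\Phi\big((\om^j+\om^l)k\big)+\varepsilon_{jl}.
\end{equation}
Each of the other terms in \eqref{ric} contains the row $j$ or the column $l$ of $r(y)$. By \eqref{ric1} these are $O(e^{-\eta y}+|k|^{-1})$, where $\eta=\eta_0+\min(\eta_j,\eta_l)$. Therefore
\begin{equation}\label{as2}
|\varepsilon_{jl}|\le\frac C{|k|}+C\int_0^\ga|p_{m-1}(y)|\,e^{-(\eta_j+\eta_l)(\ga-y)}\big(1+|k|e^{-\eta y}\big)\,dy .
\end{equation}
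The part of the integral which contains the factor $|k|$ is $O(ke^{-\eta\ga})$, because $\eta\le\eta_j+\eta_l$. The remaining part is bounded, and it tends to zero if $\eta_j+\eta_l\to\infty$. By \eqref{eta} we conclude that
\begin{itemize}
\item $\varepsilon_{jl}\to0$ for $j,l\ge1$;
\item $\varepsilon_{00}=O(1+|z/k|)$;
\item $\varepsilon_{jl}\to0$ for all $j,l$ if $z$ is bounded, since then $\eta_0\to\infty$ and $ke^{-2\eta_0\ga}\to0$.
\end{itemize}

For the operator $H$ the function $p_{m-1}$ is bounded, so \eqref{as2} also gives $\varepsilon_{0l},\varepsilon_{l0}=O(1)$ for $l\ge1$. Integration by parts shows that $\Phi$ is bounded for $\Im\zeta\ge0$, and that $\Phi\to p_+$ as $\Im\zeta\to\infty$. The first term in \eqref{as1} equals $z$ for $j=l=0$, and it is exponentially small otherwise. This proves i), and ii) for $r$.

By \eqref{r00} we have $\wt r_{00}=r_{00}$. On $\Gamma$ we have $z\to0$, so \eqref{as1} for $\wt r_{00}$ gives $\wt\Phi(\zeta)\to p_+$ on $\Gamma$. Since $\wt\Phi(-\bar\zeta)=\ol{\wt\Phi(\zeta)}$, the same limit holds on the ray $\arg\zeta=\pi-\pi/n$. By (F2) it holds uniformly between these rays. For $k\in\bS$ and $(j,l)\ne(0,0)$, the point $(\om^j+\om^l)k$ lies in this sector. Now \eqref{as1} proves ii) for $\wt r$.
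\end{proof}

By \eqref{L} and Lemma \ref{Lr}, for large $\kappa\in\bS$,
$$
v(\om^{m+l}\kappa)=-\sum_{j<m}v(\om^j\kappa)\,r_{jl}(\kappa).
$$
For a set $K$ of $m$ indices modulo $n$, let $t(K)$ be the number of its elements in $\{m,\dots,n-1\}$. Then
\begin{equation}\label{minor}
\kappa^{2t(K)}\frac{\mn K(\kappa)}{F(\kappa)}=\pm\big(\text{a minor of }\kappa^2r(\kappa)\text{ of size }t(K)\big).
\end{equation}
Its rows are the $j<m$ with $j\notin K$, and its columns are the $l<m$ with $l+m\in K$. We call the left side of \eqref{minor} the \emph{normalized minor}. In particular, $F_s$ corresponds to the principal minor with the indices $0,\dots,s-1$ if $0\le s\le m$, and with the indices $s-m,\dots,m-1$ if $m\le s\le n$.

On $\Gamma$, all normalized minors of $H$ and $\wt H$ tend to finite nonzero limits.

\subsection{Auxiliary lemmas}
At a zero of $F_1$, the identity \eqref{id3} determines $w_1$ up to a sign. The next lemma fixes this sign.

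\begin{lemma}\label{Lsign}
At all but finitely many zeros of $F_1$ we have $F_2\ne0$ and $\wh w_1+w_1\ne0$.
\end{lemma}

\begin{proof}
Put $E(k)=w_1(k/\om)=-\mn{-1,1,\dots,m-1}(k)$ and $\wh E(k)=\wh w_1(k/\om)$. It is enough to show that
\begin{equation}\label{goal}
F_{-1}F_1\ne0,\qquad\wh E+E\ne0
\end{equation}
at all large zeros of $F$. By \eqref{sym} and \eqref{id2} we have $E(k^*)=C\,\ol{E(k)}$, and the same holds for $\wh E$ with the same constant. So \eqref{goal} is invariant under $k\mapsto k^*$. If it fails infinitely often, then it fails at a sequence of zeros $\om^s\kappa$, where $\kappa\in\bS$, $\kappa\to\infty$ and $s\in\{0,\dots,n-1\}$ is fixed. Then $F_s(\kappa)=0$.

The case $s=0$ is excluded by Lemma \ref{Lr}. For $s>m$, the minor corresponding to $F_s$ does not involve the index $0$, so it has a nonzero limit by Lemma \ref{Las} i). Thus $1\le s\le m$.

Suppose that $z\to\infty$ along a subsequence. By Lemma \ref{Las} i), the normalized minor of $F_s$ divided by $z$ then has a nonzero limit, which is impossible. So $z$ is bounded. By Lemma \ref{Las} ii), $z$ tends to the unique root $z_s$ of the leading $s\times s$ minor of $p_+\Theta+ze_0e_0^\top$. Cauchy's determinant formula gives
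$$
z_s=-p_+\Theta_{00}\prod_{l=1}^{s-1}\Big(\frac{1-\om^l}{1+\om^l}\Big)^2
=-p_+\Theta_{00}\prod_{l=1}^{s-1}\Big(-\tan^2\frac{\pi l}n\Big).
$$
Consecutive roots have a negative ratio, so they are different. Hence the normalized minors of $F_{s-1}$ and $F_{s+1}$ have nonzero limits. In the end cases this is immediate: the minor of $F_0$ is $1$, and the minor of $F_{m+1}$ does not involve the index $0$. This gives the first part of \eqref{goal}.

By \eqref{id3} we have $E(\om^s\kappa)^2=-\om F_{s-1}(\kappa)F_{s+1}(\kappa)$. Here
$$
E(\om^s\kappa)=-\mn{s-1,s+1,\dots,s+m-1}(\kappa).
$$
The corresponding minor has size $s$ if $s<m$, and size $m-1$ if $s=m$. In both cases this is the mean of the sizes for $F_{s-1}$ and $F_{s+1}$. So the normalized minor of $E$ has a nonzero limit.

By Lemma \ref{Las} ii), the same normalized minor for $\wt H$ has the same limit. Since $g(\om^s\kappa)=\wt F(\kappa)/F(\kappa)$, this means that $\wh E/E\to1$ along the sequence. Thus \eqref{goal} holds for large $\kappa$, a contradiction.
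\end{proof}

\begin{lemma}\label{Lint}
Let $u$ be a linear combination, with rational coefficients, of the functions $w_d,\wt w_d$. If $u/F_1$ has finitely many poles, then it is rational.
\end{lemma}

\begin{proof}
By \eqref{minor} on $\Gamma$ and by $\wt F/F\to1$, the function $u/F_1$ is polynomially bounded at infinity on each of the $n$ rays $\om^s\Gamma$. After multiplication by a polynomial it is entire, and it has exponential type by (F1). Adjacent rays form the angle $2\pi/n<\pi$. So the product is a polynomial by (F2).
\end{proof}

\begin{lemma}\label{Lind}
The functions $w_0,\dots,w_{m-1}$ are linearly independent over the field of rational functions.
\end{lemma}

\begin{proof}
Let $0\le s<m$ and let $\kappa\to\infty$ on $\Gamma$. Up to a sign, $w_d(\om^s\kappa)$ is the minor with the indices $\{s,\dots,s+m\}\setminus\{s+d\}$. So \eqref{minor} gives
$$
\Big|\frac{w_d(\om^s\kappa)}{F(\kappa)}\Big|\asymp
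\begin{cases}|\kappa|^{-2s},&d\ge m-s,\\ |\kappa|^{-2s-2},&d<m-s.\end{cases}
$$
Consider a nontrivial combination $\sum_{d<m}u_dw_d$ with rational $u_d$. Among the indices $d$ for which $u_d$ has the highest degree at infinity, let $d_*$ be the largest. Take $s=m-d_*$ if $d_*\ge1$, and $s=0$ if $d_*=0$. On the ray $\om^s\Gamma$ the term $u_{d_*}w_{d_*}$ dominates all the others. So the combination is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For meromorphic functions with finitely many poles, write $u\sim u'$ if $(u-u')/F_1$ has finitely many poles. Such a relation may be multiplied by any function with finitely many poles. A factor which vanishes at only finitely many zeros of $F_1$ may be cancelled.

The identities \eqref{id1}, \eqref{id3} are homogeneous, and $g(\om k)=g(k)$. Applying \eqref{id3} to both operators, we get $(\wh w_1-w_1)(\wh w_1+w_1)\sim0$. By Lemma \ref{Lsign}, $\wh w_1\sim w_1$. Now \eqref{id1} gives, for $0\le d<m$,
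\begin{equation}\label{rec}
F_2w_{d+1}\sim w_1(k)\,w_d(\om k),\qquad F_2\wh w_{d+1}\sim w_1(k)\,\wh w_d(\om k).
\end{equation}
For $d=0$ these relations follow from $w_0(\om k)=\wh w_0(\om k)=F_2(k)$.

We claim that there are rational functions $R_0=1,R_1,\dots,R_m$ such that
\begin{equation}\label{tri}
\wh w_d(k)=\sum_{l=0}^dR_{d-l}(\om^lk)\,w_l(k),\qquad d=0,\dots,m .
\end{equation}
This is true for $d=0$. Assume it for some $d<m$. Then \eqref{rec} yields
$$
F_2\wh w_{d+1}\sim\sum_{l=0}^dR_{d-l}(\om^{l+1}k)\,w_1(k)\,w_l(\om k)
\sim F_2\sum_{l=0}^dR_{d-l}(\om^{l+1}k)\,w_{l+1}(k).
$$
By Lemma \ref{Lsign} we may cancel $F_2$. By Lemma \ref{Lint}, the difference between $\wh w_{d+1}$ and the last sum equals $R_{d+1}F_1=R_{d+1}w_0$ with a rational function $R_{d+1}$. This is \eqref{tri} for $d+1$.

Now we use the equality $\wh w_m=w_m$. For $d=m$, the identity \eqref{tri} becomes
$$
\sum_{l=0}^{m-1}R_{m-l}(\om^lk)\,w_l(k)=0 .
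$$
By Lemma \ref{Lind}, $R_1=\dots=R_m=0$. Hence $\wt w_d=gw_d$ for all $d$. By \eqref{span} and continuity, $\wt\cL(\la)=\cL(\la)$ for all $\la$. Lemma \ref{Lbm} i) completes the proof. \qed

\subsection{Further discussions}
The results above concern uniqueness. We do not characterize the possible sets of resonances. In order four, \eqref{id4} gives a necessary condition with no second order analogue: the function $F(ik)F(-ik)-F(k)F(-k)$ must be the square of an entire function.

In order four the only ambiguity is the global sign of this square root, and we have determined when both signs occur. For $n\ge6$ there is, a priori, one sign at each resonance. We used the jump to fix these signs and to bound the minors from below. The description of all isoresonant pairs of order $n\ge6$ without the condition \eqref{jump} remains open.

\begin{thebibliography}{BBW12}
\footnotesize

\bibitem[A05]{A05} E. Andersson, A uniqueness theorem in the inverse spectral theory of a certain higher-order ordinary differential equation using Paley--Wiener methods. J. London Math. Soc. 72 (2005), 169--184.

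\bibitem[Bab89]{Bab89} S. V. Babasian, On the scattering inverse problem for the differential operators of high order on the semi-axis. Proc. Yerevan State Univ., Phys. Math. Sci., 1989, no. 3, 26--32.

\bibitem[BK17]{BK17} A. Badanin, E. Korotyaev, Resonances for Euler--Bernoulli operator on the half-line. J. Differential Equations 263 (2017), 534--566; arXiv:1704.00499.

\bibitem[BK19]{BK19} A. Badanin, E. Korotyaev, Resonances of 4-th order differential operators. Asymptot. Anal. 111 (2019), 137--177; arXiv:1703.01784.

\bibitem[Ba74]{Ba74} V. Barcilon, On the uniqueness of inverse eigenvalue problems. Geophys. J. R. Astr. Soc. 38 (1974), 287--298.

\bibitem[BDT88]{BDT88} R. Beals, P. Deift, C. Tomei, Direct and Inverse Scattering on the Line. AMS, 1988.

\bibitem[Be01]{Be01} C. Bennewitz, A proof of the local Borg--Marchenko theorem. Comm. Math. Phys. 218 (2001), 131--132.

\bibitem[BBW12]{BBW12} C. Bennewitz, B. M. Brown, R. Weikard, A uniqueness result for one-dimensional inverse scattering. Math. Nachr. 285 (2012), 941--948.

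\bibitem[Bo23]{Bo23} N. P. Bondarenko, McLaughlin's inverse problem for the fourth-order differential operator. arXiv:2312.15988.

\bibitem[BKW03]{BKW03} B. M. Brown, I. Knowles, R. Weikard, On the inverse resonance problem. J. London Math. Soc. 68 (2003), 383--401.

\bibitem[D78]{D78} P. Deift, Applications of a commutation formula. Duke Math. J. 45 (1978), 267--310.

\bibitem[GM03]{GM03} F. Gesztesy, K. A. Makarov, (Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited. Integral Equations Operator Theory 47 (2003), 457--497.

\bibitem[Gh05]{Gh05} K. Ghanbari, On the isospectral beams. Electron. J. Differential Equations, Conf. 12 (2005), 57--64.

\bibitem[Gl04]{Gl04} G. M. L. Gladwell, Inverse Problems in Vibration, 2nd ed. Kluwer, 2004.

\bibitem[I88]{I88} K. Iwasaki, Scattering theory for 4th order differential operators, I, II. Japan. J. Math. 14 (1988), 1--57, 59--96.

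\bibitem[KP14]{KP14} R. Kenyon, R. Pemantle, Principal minors and rhombus tilings. J. Phys. A 47 (2014), 474010.

\bibitem[K04]{K04} E. Korotyaev, Inverse resonance scattering on the half line. Asymptot. Anal. 37 (2004), 215--226.

\bibitem[K05]{K05} E. Korotyaev, Inverse resonance scattering on the real line. Inverse Problems 21 (2005), 325--341.

\bibitem[K16]{K16} E. Korotyaev, Resonances of third order differential operators. arXiv:1605.01842.

\bibitem[Le66]{Le66} Z. L. Leibenzon, The inverse problem of spectral analysis for higher-order ordinary differential operators. Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.

\bibitem[Lv96]{Lv96} B. Ya. Levin, Lectures on Entire Functions. AMS, 1996.

\bibitem[Y02]{Y02} V. Yurko, Method of Spectral Mappings in the Inverse Problem Theory. VSP, 2002.

\bibitem[Z01]{Z01} M. Zworski, A remark on isopolar potentials. SIAM J. Math. Anal. 32 (2001), 1324--1326.

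\end{thebibliography}

\end{document}
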